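# Limit laws and scaling variables for Wigner delay times and resonance widths of tight-binding random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wigner delay times and resonance widths probe the dynamics inside a random medium from the outside. Here their large-size laws are derived for Erdős–Rényi graphs, random geometric graphs, and bipartite random geometric graphs with a single-channel lead. The average degree $k$ is only required to grow faster than every power of $\ln N$, where $N$ is the graph size. In this whole range the first two models obey the random-matrix laws, so no crossover survives at a fixed value of the numerically proposed parameter $\xi=kN^{-\alpha}$. Sparseness shows up instead in the broad resonances. For $k\le N^{2/3-\delta}$ these follow explicit one-parameter scaling laws, with parameter $k$ for Erdős–Rényi graphs and $k/[2\ln(N/k)]$ for geometric graphs. For bipartite graphs opened at the larger set, both distributions are explicit mixtures of imperfect-coupling laws. The delay-time law accounts for published data without fitting parameters.

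## I. Introduction

A randomly weighted graph can be read as the tight-binding Hamiltonian of a disordered medium, and its structure can then be examined by scattering waves from it [1–3]. Hidalgo-Castro *et al.* [1] computed in this way the Wigner delay times and resonance widths of Erdős–Rényi graphs (ERGs), random geometric graphs (RGGs), and bipartite random geometric graphs (BRGGs) with $N\le400$ vertices. Their histograms collapse at fixed $\xi=kN^{-\alpha}$, with $\alpha\approx0.075$, $0.26$, and $0.34$, respectively. Random-matrix theory (RMT) was recovered for complete graphs. No formula was found for BRGGs opened at the larger set.

On the analytical side, both distributions are known for the Gaussian orthogonal ensemble (GOE) [4–6]. Extreme widths of dense matrices have also been studied, and related to zeros of Gaussian analytic functions [7]. The closest result for extended samples is the $\sigma$-model theory of Fyodorov, Skvortsov, and Tikhonov [8], which treats broken time-reversal symmetry and finds a tail $\Gamma^{-2}$ in the width density. Much more has been proved for closed systems. This includes energy-averaged GOE statistics for unweighted ERGs of any diverging degree [9], and delocalization for planar band matrices and weakly disordered Anderson models [10–12].

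The purpose of this work is to obtain the scattering laws of the three graph models and to identify their scaling variables. The main results are the scaling functions of the broad resonances and the laws for bipartite graphs. The proofs use the resolvent flow developed in Refs. [10,13] and the loop-equation criterion of Bourgade and Huang [14]. Delocalization of the closed graphs enters only as a tool.

The paper is arranged as follows. Section II defines the models, and Sec. III recalls the RMT predictions. The results are given in Sec. IV and the conclusions in Sec. V. The appendices contain the proofs.

## II. Graph models and scattering setup

In an ERG each pair of vertices is joined independently with the same probability. In an RGG the vertices are independent uniform points of the unit square, joined when their distance is at most $r$. In a BRGG they are divided into sets A and B, and only edges between the two sets are kept. The ratio $q=N_B/N_A<1$ is fixed; Ref. [1] has $q=1/4$. Unlike in Ref. [1], the square has periodic boundary conditions here. Throughout, $N\to\infty$ and the expected average degree $k$ satisfies

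$$\ln k/\ln\ln N\to\infty. \tag{1}$$

This includes every fixed $\xi>0$ with $0<\alpha<1$, as well as complete graphs.

The Hamiltonian $H$ is real symmetric, with independent centered Gaussian entries. The on-site potentials $V_x$ have variance $1$ and the hoppings on edges have variance $1/2$. A lead of coupling strength $\varepsilon=\sqrt\gamma$ is attached to a vertex $o$ with a fixed label, so that $H_{\rm eff}=H-i\gamma|o\rangle\langle o|$. As in Ref. [1], the energy dependence of $H_{\rm eff}$ is neglected.

Let $H^{(o)}$ be the Hamiltonian with $o$ removed, and $h$ the vector of hoppings from $o$. The Schur formula gives

$$S(z)=1-2i\gamma\,(z-H_{\rm eff})^{-1}_{oo}=\frac{\Sigma(z)+z-V_o-i\gamma}{\Sigma(z)+z-V_o+i\gamma},\qquad \Sigma(z)=h^T(H^{(o)}-z)^{-1}h. \tag{2}$$

An energy scale $\sigma_x$ is assigned to each vertex, and $\Delta$ will play the role of the level spacing at $E=0$:

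$$\begin{aligned}
&\text{ERGs and RGGs:}&&\sigma_x=\sqrt{k/2},&&\Delta=\pi\sqrt{k/2}/N;\\
&\text{BRGGs:}&&\sigma_x=\kappa\text{ on A},\quad\sigma_x=k_A/2\kappa\text{ on B},&&\Delta=\pi\kappa/N_B.
\end{aligned} \tag{3}$$

Here $k_A$ is the expected degree in A, and $\kappa>0$ is the unique solution of

$$\mathbb E\,\frac{\kappa^2}{V^2+\kappa^2}=\sqrt{\frac\pi2}\,\kappa\,e^{\kappa^2/2}\,{\rm erfc}\Big(\frac\kappa{\sqrt2}\Big)=q, \tag{4}$$

with $V$ standard normal.

## III. Scattering measures

### A. Scattering phases and perfect coupling

Let $\{\lambda_n\}$ be the bulk GOE process ${\rm Sine}_1$, with density $1/\pi$, and let $\zeta_n$ be independent standard normals. For ${\rm Im}\,\beta>0$, define

$$F(\omega)=\lim_{\ell\to\infty}\sum_{|\lambda_n|\le\ell}\frac{\zeta_n^2}{\lambda_n-\omega},\qquad S_\beta=\frac{F-\beta}{F-\bar\beta},\qquad g=\frac{1+|\beta|^2}{2\,{\rm Im}\,\beta}. \tag{5}$$

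Then $S_\beta$ is the scattering matrix of a large GOE cavity with coupling constant $g\ge1$, at energy $E=\Delta\omega/\pi$. Perfect coupling corresponds to $\beta=i$. The law of $S_i$ is invariant under multiplication by a constant phase [4]. Its phase is therefore uniform, and the delays and widths of $S_\beta$ depend on $\beta$ only through $g$.

### B. Wigner delay time

With $S=e^{i\phi}$, the delay time is $\tau=d\phi/dE$ at $E=0$. For $S_\beta$, the scaled time $\tilde\tau=\Delta\tau/2\pi$ is distributed as [4,5]

$$\tilde\tau=\frac1{\chi^2_3\,\big(g+\sqrt{g^2-1}\cos\vartheta\big)}. \tag{6}$$

The chi-squared variable $\chi_3^2$ and the uniform angle $\vartheta$ are independent. At $g=1$ the density is $(2\pi)^{-1/2}\tilde\tau^{-5/2}e^{-1/2\tilde\tau}$.

### C. Resonance widths

The resonances $E_n-i\Gamma_n/2$ are the complex conjugates of the zeros of $S$. For $S_\beta$, the density of $y=\pi\Gamma/2\Delta$ is [6]

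$$\rho_g(y)=\frac{e^{-gy}}{4\sqrt2}\,\mathbb L\int_1^\infty\frac{a-1}{\sqrt{a+1}}\,e^{-gay}I_0\Big(y\sqrt{(g^2-1)(a^2-1)}\Big)\,da, \tag{7}$$

where $\mathbb L=2\sinh2y-(\cosh2y-\frac{\sinh2y}{2y})(\frac3y+2\frac d{dy})$. At perfect coupling, $\rho_1(y)\simeq1/4y^2$ for large $y$. Equations (6) and (7) are quoted to make the limits explicit; the proofs do not use them.

## IV. Results

### A. Limit of the scattering matrix

**Theorem 1.** *Assume (1). Then $S(\Delta\omega/\pi)$ converges in distribution to $S_\beta(\omega)$, locally uniformly in ${\rm Im}\,\omega>0$, in the following cases.*

*(i) For ERGs, RGGs, and BRGGs with $o\in{\rm B}$, at coupling $\gamma=\sigma_o$, one has $\beta=i$.*

*(ii) For BRGGs with $o\in{\rm A}$, at any fixed $\gamma>0$, one has $\beta=(V+i\gamma)/\kappa$, with $V$ standard normal and independent of $F$.*

*The phase and scaled delay time at $E=0$, and the point process of scaled resonances in the open half-plane, converge to those of $S_\beta$.*

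For ERGs and RGGs, the RMT laws thus hold far below completeness. They are the limit at every fixed $\xi>0$, including the values identified as insulating in Ref. [1]. The dependence on $\xi$ cannot persist at large $N$.

### B. Bipartite graphs

In case (ii), the distributions are Eqs. (6) and (7) averaged over

$$g=\frac{V^2+\kappa^2+\gamma^2}{2\kappa\gamma}. \tag{8}$$

The hopping matrix has at least $N_A-N_B$ zero modes on A, which the potentials broaden into a band of width of order one. This band has GOE statistics. However, the self-energy at a vertex of A stays comparable to the potential there, so the contact has a random mismatch. Since $g>1$ almost surely, no choice of $\gamma$ gives perfect coupling. At a vertex of B the self-energy is of order $k$, and the mismatch disappears.

The angular averages of $g+\sqrt{g^2-1}\cos\vartheta$ and of its logarithm are $g$ and $\ln[(g+1)/2]$. The limit law therefore has

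$$\mathbb E\,\tilde\tau^{-1}=\frac{3(1+\kappa^2+\gamma^2)}{2\kappa\gamma},\qquad \mathbb E\ln\tilde\tau=-\mathbb E\ln\chi_3^2-\mathbb E\ln\frac{V^2+(\kappa+\gamma)^2}{4\kappa\gamma}. \tag{9}$$

Table I compares these expressions with the data of Ref. [1] for the complete bipartite graph with $N_A=80$ and $N_B=20$, where boundary conditions play no role. Equation (4) gives $\kappa\approx0.239$, and the coupling used there is $\gamma\approx0.765$.

**Table I.** Limit formulas and published finite-size values. No parameter is fitted.

| Quantity | Eqs. (3), (9) | Ref. [1] | Perfectly coupled GOE |
|---|---|---|---|
| $\Delta$ | 0.0375 | 0.0372 | – |
| $1/\mathbb E\,\tilde\tau^{-1}$ | 0.074 | 0.079 | 0.333 |
| $\exp\mathbb E\ln\tilde\tau$ | 0.206 | 0.206 | 0.482 |

### C. Scaling of the broad resonances

The degree and the geometry become visible at widths much larger than $\Delta$. The relevant parameter is

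$$\mu=k\quad\text{(ERGs)},\qquad\mu=\frac{k}{2\ln(N/k)}\quad\text{(RGGs)}. \tag{10}$$

**Theorem 2.** *Assume (1), $k\le N^{2/3-\delta}$ for some $\delta>0$, and $\gamma=\sqrt{k/2}$. Fix $0<u_1<u_2<\infty$. The mean number of resonances with*

$$|E_n|\le\mu\Delta/2,\qquad u_1<\frac{\pi\Gamma_n}{2\mu\Delta}<u_2$$

*converges to $\mathcal F(u_1)-\mathcal F(u_2)$, where*

$$\mathcal F_{\rm ERG}(u)=\frac1{4u\sqrt{(1+2u)(1+3u)}},\qquad\mathcal F_{\rm RGG}(u)=\frac1{4u(1+u)}. \tag{11}$$

The window spans $\mu$ level spacings, so the width density has the scaling form $-\mu^{-2}\mathcal F'(y/\mu)$. It matches the RMT tail $1/4y^2$ at small $y/\mu$ and crosses over to a decay proportional to $\mu/y^3$. The two models have different scaling functions.

The quantity $1/\mu$ is the mean number of returns of a random walk to the contact before it spreads over the graph. Such return sums are known to govern corrections to RMT in the $\sigma$ model [15]. Curves of constant $\mu$ have slope $d\ln k/d\ln N=0$ for ERGs and $1/[1+\ln(N/k)]$ for RGGs. The latter is $0.25$ at $N/k=20$. This suggests that the fitted exponents $0.075$ and $0.26$ are finite-size slopes, although those simulations lie outside the asymptotic regime.

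## V. Conclusions

The limit laws of Wigner delay times and resonance widths have been obtained for three models of tight-binding random graphs. ERGs and RGGs follow RMT at all degrees satisfying (1), and their broad resonances are scaled by $\mu$ rather than by $\xi$. The deviation from RMT in unbalanced bipartite graphs is caused by the random coupling constant (8).

Bounded and polylogarithmic degrees, balanced bipartite graphs, and open boundaries are not covered. In particular, it is not proved here that $\mu$ also scales the insulating crossover, where it is of order one.

## Appendix A: Green function of the closed graph

Write $X\prec Y$, or $X=O_\prec(Y)$, if for all $\theta,D>0$ one has $|X|\le k^\theta Y$ with probability at least $1-N^{-D}$ for large $N$. By (1), $\ln N\prec1$. All resolvents below are bounded by powers of $N$, so exceptional events do not affect expectations.

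Vectors are also read as diagonal matrices. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\circ$ the entrywise product. Put $(f,f')=\sum_xf_xf'_x$. A *weight* is a deterministic vector with $\|f\|_\infty\prec1/k$ and $\|f\|_1\prec1$.

Let $W$ be a real symmetric matrix of size $N-1$ with zero diagonal and independent centered Gaussian entries of variances $K_{xy}$. For a real vector $b$, set

$$m_x=\frac1{b_x-i},\quad\nu_x={\rm Im}\,m_x=|m_x|^2,\quad Z=\sum_x\nu_x,\quad(L\varphi)_x=\sum_yK_{xy}\nu_y(\varphi_x-\varphi_y).$$

The operator $L$ is nonnegative for the product $(\varphi,\chi)_\nu=(\varphi,\nu\chi)$. Let $k^{-1/2}\le\Psi\le k^{-c}$ for some $c>0$, and assume:

- **(H1)** $b_x\prec1$, $K_{xy}\prec1/k$, and $(Km)_x-i\prec\Psi$.
- **(H2)** $\|(m^{-2}-tK)^{-1}\|_{\infty\to\infty}\prec1$, uniformly for $0\le t\le1$.
- **(H3)** The kernel of $L$ consists of constants, and $(f,L^{-1}f)_\nu\prec\|f\|^2+\|f\|_1^2/k$ whenever $(f,\nu)=0$.

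The last condition bounds effective resistances, which play a similar role in Ref. [16]. All three survive changes of $b$, and rescalings of $K$, of size $O_\prec(\Psi)$; for (H2), use a Neumann series. The rows $K_x$ are weights, and $0\le L\le3$. Define the symmetric matrices

$$\Theta=\nu(\eta+L)^{-1},\qquad T=(m^{-2}-K)^{-1}.$$

**Proposition.** *Let $(N\eta)^{-1}\prec\Psi^2$ and $\eta\prec\Psi$, and let $e\prec\Psi$ be a deterministic real vector. Put $G=(b+e+W-i\eta)^{-1}$ and $P_{xy}=|G_{xy}|^2$. For weights $f,f'\ge0$,*

$$G_{xy}-m_x\delta_{xy}\prec\Psi,\qquad\|f^{1/2}Gf'^{1/2}\|\prec\Psi^{3/2},\qquad(f',(P-\Theta)f)\prec\Psi^{5/2}. \tag{A1}$$

*Moreover, with errors measured in root mean square,*

$$\begin{aligned}{\rm Tr}f(G-m)&=(f,T[Km-i+i\eta-e])+O_\prec(\Psi^2),\\ {\rm Tr}f'GfG&=(f',Tf)+O_\prec(\Psi^{5/2}).\end{aligned} \tag{A2}$$

### 1. The flow

Divide $K$ and $e$ by $1-\eta$, and let $W_t$ be the matrix Brownian motion with variances $tK_{xy}$. In steps 1–4, $\eta=1-t$ is a running parameter, and

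$$G=(b+te+W_t-i\eta)^{-1},\qquad\Theta=\nu(\eta+tL)^{-1}.$$

The flow starts at $G=m$ and reaches the matrices of the Proposition at the prescribed $\eta$. With $\mathcal K[Y]={\rm diag}(\sum_yK_{xy}Y_{yy})+K\circ Y^T$, Itô's formula gives

$$dG=-G\,dW\,G+GXG\,dt,\qquad X=\mathcal K[G]-i-e.$$

Also $\Theta^{-1}=\nu^{-1}-t\tilde K$, where $\tilde K=(1-L)\nu^{-1}$ differs from $K$ by a diagonal matrix of size $O_\prec(\Psi)$. Separating the constant mode and using (H3),

$$(f,\Theta f)=\frac{(f,\nu)^2}{\eta Z}+O_\prec\Big(\|f\|^2+\frac{\|f\|_1^2}k\Big),\qquad\|\Theta f\|^2\le\frac{(f,\Theta f)}\eta. \tag{A3}$$

Let $\mathcal A={\rm Im}\,G=\eta GG^*$ and $v_x=\mathcal A_{xx}$, and define

$$\Lambda=\nu^{-1}(v-\eta P),\qquad\Omega=\frac L{\eta+tL},\qquad D=\Lambda-t\Omega,\qquad|\varphi|^2=(\varphi,\Omega\varphi)_\nu.$$

Then $\Omega$ is bounded. With $C_\varphi=[\varphi,G]$,

$$(\varphi,\Lambda\varphi)_\nu=\tfrac\eta2\|C_\varphi\|_{\rm HS}^2,\qquad P=\Theta+(v-\nu)/\eta-\nu D/\eta. \tag{A4}$$

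Take $\psi=k^\theta\Psi$ with $\theta$ small. Stop the flow when $\max|G_{xy}-m_x\delta_{xy}|$ reaches $\psi$, or when the norm of $\hat D=\Omega^{-1/2}D\Omega^{-1/2}$ reaches $\psi^{1/3}$. Here $\hat D$ acts on the complement of the constants in $\ell^2(\nu)$, and it vanishes at $t=0$.

Before stopping, $\|X\|\prec\psi$ and $\|f^{1/2}\mathcal Af^{1/2}\|_{\rm HS}\prec\psi$. Hence, for any matrix $Y$,

$$(Pf)_x\prec\psi^2,\quad\|Gf^{1/2}\|^2_{\rm HS}\prec\frac1\eta,\quad\|Gf^{1/2}\|^2\prec\frac\psi\eta,\quad\sum_{x,y}K_{xy}|(YG)_{xy}|^2\prec\frac\psi\eta\|Y\|_{\rm HS}^2. \tag{A5}$$

The last bound follows from the third with $f=K_x$.

Two martingale facts will be used. The bracket of ${\rm Tr}\,Y\,dW$ is at most $2\sum K_{xy}|Y_{xy}|^2dt$. A continuous matrix martingale of dimensions at most $N$, whose left and right brackets have norm at most $B$, is $O_\prec(\sqrt B)$ [17]. All estimates hold simultaneously in time, by a polynomially fine grid and continuity.

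The block $f^{1/2}Gf'^{1/2}$ starts at size $O_\prec(1/k)$ and has drift $O_\prec(\psi^2/\eta)$. Its left bracket has rate $f^{1/2}G\mathcal K[Gf'G^*]G^*f^{1/2}$, of norm $O_\prec(\psi^3/\eta)$, and likewise on the right. Since $\int dt/\eta\prec1$,

$$\|f^{1/2}Gf'^{1/2}\|\prec\psi^{3/2}. \tag{A6}$$

### 2. The Dirichlet form

Before stopping, $\eta\|C_\varphi\|^2_{\rm HS}$, $\|\Lambda\varphi\|^2$, and $(\varphi,L\varphi)_\nu$ are all $O_\prec(|\varphi|^2)$. Apply Itô's formula to the first identity in (A4). Besides the derivative of the prefactor $\eta$, there are three terms.

*Drift.* Split $\varphi=\varphi'+\varphi''$ with $\varphi'=t\Omega\varphi$. Then

$$\|\varphi'\|\prec|\varphi|,\qquad|\varphi''|\le|\varphi|,\qquad(\varphi'',L\varphi'')_\nu\le\eta|\varphi|^2.$$

For $\varphi'$, use $\|\varphi'G\|_{\rm HS}\prec\eta^{-1/2}|\varphi|$. For $\varphi''$, use

$$[\varphi'',GXG]=C_{\varphi''}XG+GXC_{\varphi''}+G[\varphi'',K\circ G]G,$$

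where the last commutator has Hilbert–Schmidt norm $O_\prec(\psi\eta^{1/2}|\varphi|)$. Thus $\|[\varphi,GXG]\|_{\rm HS}\prec\psi\eta^{-3/2}|\varphi|$, and the drift contributes $O_\prec(\psi)|\varphi|^2dt/\eta$.

*Second-order term.* Let $\bar\varphi_j$ and ${\rm var}_j$ be the mean and variance of $\varphi$ under the probability vector $\eta P_{j\cdot}/v_j$. The direct Gaussian pairing contributes

$$\frac{dt}{2\eta}\sum_{j,l}K_{jl}v_jv_l\big[{\rm var}_j+{\rm var}_l+(\bar\varphi_j-\bar\varphi_l)^2\big]. \tag{A7}$$

Now $\bar\varphi=\varphi-(\nu/v)\Lambda\varphi$, $\sum_jv_j{\rm var}_j=\sum_jv_j(\varphi_j^2-\bar\varphi_j^2)$, and $Kv=1+O_\prec(\psi)$. So (A7) equals

$$\Big[\big(\varphi,[1-(1-\Lambda)(1-L)(1-\Lambda)]\varphi\big)_\nu+O_\prec(\psi)|\varphi|^2\Big]dt/\eta.$$

The crossed pairing contributes $\eta\sum K_{jl}[{\rm Re}(J_2J_0^*)-|J_1|^2]dt$, where $J_n=\sum_x(\varphi_x-\bar\varphi_j)^nG_{xj}G_{xl}^*$. Here

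$$|J_0|\le\frac\psi\eta,\qquad J_2\prec\frac{{\rm var}_j+{\rm var}_l+(\bar\varphi_j-\bar\varphi_l)^2}\eta,\qquad\sum_lK_{jl}|J_1|^2\prec\frac{\psi\,{\rm var}_j}{\eta^2},$$

the last by (A5). This pairing is therefore $O_\prec(\psi)$ times (A7).

*Martingale.* The martingale part of $d(\chi,\Lambda\varphi)_\nu$ is $-2\eta\,{\rm Re\,Tr}(GC_\varphi^*\chi G\,dW)$. To bound the matrix bracket of $\hat D$, its bracket must be summed over a $|\cdot|$-orthonormal basis of vectors $\chi$. Equivalently, it is averaged over a Gaussian $\chi$ with covariance $\Omega^{-1}=t+\eta L^{-1}$.

Modulo constants, $\chi=\sqrt t\chi'+\sqrt\eta\chi''$. The entries of $\chi'$ are independent with variances $1/\nu_x$. Those of $\chi''$ have variances $O_\prec(1)$ by (H3), so $\mathbb E\|\chi''\|^2_\infty\prec1$. Apply the first bound of (A5) to $\chi'$ and the last to $\chi''$. The summed bracket is

$$O_\prec\big(\eta^2\psi\|GC_\varphi^*\|^2_{\rm HS}\big)dt=O_\prec(\psi)|\varphi|^2dt/\eta.$$

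The operator $t\Omega$ solves the error-free equation $\eta\dot\Lambda=1-\Lambda-(1-\Lambda)(1-L)(1-\Lambda)$, and $\eta\dot\Omega=\Omega(1-\Omega)$. Subtracting and conjugating gives

$$d\hat D=\big[-\tfrac12(\Omega\hat D+\hat D\Omega)+O_\prec(\psi^{2/3})\big]dt/\eta+d\mathcal M,$$

where the bracket of $\mathcal M$ has norm $O_\prec(\psi)dt/\eta$. The linear part generates deterministic contractions. Duhamel's formula therefore yields

$$\|\hat D\|\prec\psi^{1/2}. \tag{A8}$$

### 3. Local averages

Let $p=Pf$, the diagonal of $\Phi=GfG^*$. By (A5), $\|p\|_1\prec1/\eta$ and $\|p\|_\infty\prec\psi^2$, so $\|p\|\prec\psi\eta^{-1/2}$. Also $\|\Phi\|_{\rm HS}\prec\psi/\eta$. Itô's formula gives

$$dp=(P\tilde Kp+\mathcal R)dt+d\mathcal M',\qquad(\chi,d\mathcal M')=-2\,{\rm Re\,Tr}(\Phi\chi G\,dW), \tag{A9}$$

$$\mathcal R=P(K-\tilde K)p+{\rm diag}\big[2\,{\rm Re}\,GX\Phi+G(K\circ\Phi^T)G^*\big].$$

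The remainder satisfies

$$\|\mathcal R\|_\infty\prec\psi^{5/2}\eta^{-1},\qquad\|\mathcal R\|_1\prec\psi^{1/2}\eta^{-2},\qquad\|\mathcal R\|\prec\psi^{3/2}\eta^{-3/2}. \tag{A10}$$

The last bound follows from the first two, which are checked term by term.

- For the first term, the row and column sums of $P$ are $O_\prec(1/\eta)$.
- For the second, $|(GX\Phi)_{xx}|$ is at most $\sqrt{p_x}$ times the norm of row $x$ of $GXGf^{1/2}$. Now use (A5).
- For the third, (A6) gives $\sum_lK_{jl}|\Phi_{lj}|\prec\psi^{3/2}\sqrt{p_j}$. Hence $\|K\circ\Phi\|\prec\psi^{5/2}$, which proves the maximum bound. For any sign vector $\epsilon$, (A5) gives $\sum_lK_{jl}|(G^*\epsilon G)_{jl}|^2\prec\psi/\eta^2$. Since $|\Phi_{jl}|^2\le p_jp_l$, the $\ell^1$ norm is $O_\prec(\psi^{1/2}\eta^{-1}\sum_j\sqrt{p_j(Kp)_j})$.

Insert (A4) into $P\tilde Kp$. The term $(v-\nu)\tilde Kp/\eta$ also obeys (A10). The propagator of $\dot p=\Theta\tilde Kp$ from $t'$ to $t$ is $1+(t-t')\Theta_t\tilde K$, and $t-t'\le\eta'=1-t'$.

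Under the identity part of the propagator, the drift errors integrate to $O_\prec(\psi^{3/2}\eta^{-1/2})$ by (A8) and (A10). The martingale has total bracket $O_\prec(\int\psi^2\|\Phi\|_{\rm HS}^2dt')=O_\prec(\psi^4/\eta)$.

For the other part, the columns of $\Theta_t\tilde K$ have norm $O_\prec(\psi\eta^{-1/2})$ by (A3). There are three contributions.

- The $\ell^1$ bound in (A10) gives $O_\prec(\psi^{3/2}\eta^{-1/2})dt'/\eta'$.
- The term containing $D$ obeys the same bound by (A8). Indeed, $\tilde K\Theta_t=(1-L)(\eta+tL)^{-1}$, so $|\tilde K\Theta_t\chi|^2\prec\|\chi\|^2/\eta\eta'$ in the seminorm of time $t'$.
- The total bracket is an average over a Gaussian $\chi$ with $\mathbb E\|\chi\|_\infty^2\prec\eta'^2\psi^2/\eta$. By (A5) it is $O_\prec(\psi^5/\eta)dt'/\eta'$.

Thus $\|(P-\Theta)f\|\prec\psi^{3/2}\eta^{-1/2}$.

Now pair (A9) with $f'$ and subtract $d(f',\Theta f)$. The drift is

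$$(Pf',\tilde KPf)-(\Theta f',\tilde K\Theta f)+(f',\mathcal R)\prec\psi^{5/2}/\eta.$$

By (A6), the bracket has rate $O_\prec(\psi^3\|\Phi f'^{1/2}\|_{\rm HS}^2)=O_\prec(\psi^6/\eta)$. Hence $(f',(P-\Theta)f)\prec\psi^{5/2}$. For small $\theta$, this gives $(K_x,PK_y)\prec\Psi^2$.

### 4. Removing the stopping time

This step is standard [18]. With superscripts denoting removed vertices, and $x\ne y$,

$$\frac1{G_{xx}}=b_x+te_x-i\eta-\sum_{j,l}W_{xj}G^{(x)}_{jl}W_{lx},\qquad G_{xy}=-G_{xx}G^{(x)}_{yy}\Big(W_{xy}-\sum_{j,l}W_{xj}G^{(xy)}_{jl}W_{ly}\Big).$$

Removing a vertex changes the other entries by $O_\prec(\psi^2)$. By Gaussian concentration, both sums differ from their conditional means by $O_\prec(\Psi)$. Hence $G_{xy}\prec\Psi$, and the vector $d_x=G_{xx}-m_x$ satisfies $(m^{-2}-tK)d\prec\Psi+\psi^2$. By (H2), $d\prec\Psi$.

Together with (A8), this shows that neither stopping threshold is reached, outside an event of probability $N^{-D}$. Since $\theta$ is arbitrary, (A1) follows.

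### 5. Proof of (A2)

Put $Y_x=\sum_y(W_{xy}-K_{xy}\partial_{xy})G_{yx}$, where $\partial_{xy}=\partial/\partial W_{xy}$. Expanding the diagonal of $(b+e+W-i\eta)G=1$ with (A1) gives

$$d=T[Km-i+i\eta-e-Y/m]+O_\prec(\Psi^2).$$

By (H2) and symmetry, $c=Tf/m$ is a complex weight. Two Gaussian integrations by parts give

$$\mathbb E|(c,Y)|^2\le2\sum|c_x|^2K_{xy}\mathbb E|G_{xy}|^2+\sum|c_xc_j|K_{xy}K_{jl}\,\mathbb E|G_{yj}G_{lx}+G_{yl}G_{jx}|^2\prec\Psi^4.$$

Here each coincidence of indices costs a factor $1/k\le\Psi^2$. This proves the first formula.

Apply it with the weight $f'$ to both $e$ and $e+\lambda f$, where $\lambda=1/\Psi$. The difference is $-\lambda(f',Tf)+O_\prec(\Psi^2)$. By the resolvent identity and (A1), it also equals $-\lambda{\rm Tr}f'GfG+O_\prec(\lambda^2\Psi^{7/2})$. Comparing the two proves the second formula. ∎

## Appendix B: Application to the graph models

Condition on the graph and the potentials, and write

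$$M=\sigma^{-1/2}H^{(o)}\sigma^{-1/2}=b+W,\qquad\Sigma(z)=\sigma_o\,w^T(M-z\sigma^{-1})^{-1}w.$$

Here $b=V/\sigma$, and $K$ is the adjacency matrix divided by $k$, or by $k_A$ for BRGGs. The Gaussian vector $w$ is independent of $W$ and has variances $f^o_x=K_{ox}$.

For BRGGs, Eq. (4) says that $\mathbb Em_x=iq$ on A, while $m_x=i+O_\prec(1/k)$ on B. In all three models, Chernoff and Hoeffding bounds therefore give (H1), and also $(f^o,m)=i+O_\prec(k^{-1/2})$. For ERGs and RGGs, $b\prec k^{-1/2}$, so it suffices to check (H2) and (H3) at $b=0$.

*Stability.* For ERGs, the matrix Bernstein inequality gives $\|K-\mathbb EK\|\prec k^{-1/2}$. Hence $K\ge-1+c$, and (H3) also follows.

In an RGG every edge lies in between $ck$ and $Ck$ triangles. Summing

$$(\varphi_x+\varphi_y)^2+(\varphi_y+\varphi_j)^2+(\varphi_j+\varphi_x)^2\ge\varphi_x^2+\varphi_y^2+\varphi_j^2$$

over triangles again gives $K\ge-1+c$. In both models, expand $(1+tK)^{-1}=\frac12\sum_n[(1-tK)/2]^n$. The first $O(\ln N)$ terms are bounded in the $\infty\to\infty$ norm, and the rest are bounded by $\sqrt N(1-c/2)^n$. This proves (H2).

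For BRGGs, each row of $Km^2K$ has $O(k)$ nonzero entries. Replacing $m^2$ by $\mathbb Em^2$ changes each by $O_\prec(k^{-3/2})$. The row sums of $K$ tend to $1$ on A and $1/q$ on B, while $|\mathbb Em_x^2|<\mathbb E|m_x|^2=q$ on A. So the $\infty\to\infty$ norm of $[(\mathbb Em^2)K]^2$ is at most $1-c$. A fixed power of $m^2K$ then has norm at most $1/2$, which proves (H2).

*Resistances.* Put $n=N-1$. With probability $1-N^{-D}$, the square can be divided into cells of area $1/n$, each within distance $C(\ln N)^{3/4}N^{-1/2}=o(r)$ of its own vertex [19]. For an RGG, use the variational formula

$$(f,(\eta+L)^{-1}f)=\sup_\varphi\,[2(f,\varphi)-\eta\|\varphi\|^2-(\varphi,L\varphi)].$$

Extending $\varphi$ as a constant on each cell gives an upper bound by the continuum problem with radius $r_-=r-o(r)$. Averaging a continuum function over cells gives, by Jensen's inequality, a lower bound with $r_+=r+o(r)$. These two bounds are

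$$\frac1n\sum_{\mathbf j\in2\pi\mathbb Z^2}\frac{|\hat f(\mathbf j)|^2}{\eta+\lambda_\pm(\mathbf j)},\qquad\lambda_\pm(\mathbf j)=\frac nk\int_{|\mathbf x|\le r_\pm}(1-\cos\mathbf j\cdot\mathbf x)\,d^2x.$$

Here $\hat f$ is the Fourier transform of the measure that spreads the mass $f_x$ over its cell. Thus $|\hat f|\le\|f\|_1$ and $\sum|\hat f|^2=n\|f\|^2$. Since $\lambda_\pm\ge c\min(1,r^2|\mathbf j|^2)$, the nonzero modes contribute at most $C\|f\|^2+C\|f\|_1^2\ln N/k$. This is (H3); radii above $1/4$ are covered by monotonicity.

In a BRGG, two vertices within distance $\min(r/2,1/4)$ are adjacent or have at least $ck$ common neighbors. Averaging over the two-step paths shows that its Dirichlet form dominates a constant times that of the corresponding RGG. As $1/\nu\prec1$, (H3) follows.

*Return sums.* Take $f=f^o$, $b=0$, $k\le N^{2/3}$, and $\eta$ of order $\mu/N$. For an RGG with $r|\mathbf j|\to0$, one has $|\hat f|\to1$ and $\lambda_\pm\sim r^2|\mathbf j|^2/8$. The nonzero modes therefore sum to $(4+o(1))\ln(1/r)/\pi nr^2\sim1/\mu$. For an ERG the nonconstant modes give $(1+o(1))\|f\|^2\sim1/k$. In both cases,

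$$(f^o,\Theta f^o)=(1+o(1))\Big(\frac1{N\eta}+\frac1\mu\Big),\qquad k(f^o,Tf^o)=\begin{cases}-1+o(1)&\text{ERGs},\\O(1)&\text{RGGs}.\end{cases} \tag{B1}$$

## Appendix C: Proof of Theorem 1

### 1. Ergodicity of the eigenvectors

For a real weight $f$, put $f^\circ=f-(f,\nu)/Z$. Let $\Pi_1$ be the spectral projection of $M$ on $[-\eta_1,\eta_1]$, where $\eta_1=k^{1/100}/N$. The first step is to show that

$$\mathbb E\|N\Pi_1f^\circ\Pi_1\|^2_{\rm HS}\prec k^{-1/50}. \tag{C1}$$

Run the flow until $\eta=\eta_1$, where $\mathcal A_1={\rm Im}(M-i\eta_1)^{-1}$. Let $M_0$ and $\mathcal A_0$ be the matrices at the earlier time when $\eta=\eta_0=k^{1/2}/N$. Apply the Proposition to $M_0$ with $\Psi=k^{-1/4}$. By (A3) and the identity $2({\rm Im}\,G_{xy})^2=|G_{xy}|^2-{\rm Re}\,G_{xy}^2$,

$$\mathbb E\,{\rm Tr}(f^\circ\mathcal A_0)^2\prec k^{-5/8}.$$

The drift of $\mathcal A$ is at most $\|X\|\mathcal A/\eta$ as a quadratic form, and $\int\|X\|dt/\eta\to0$. Up to negligible events, it follows that $\mathbb E[\mathcal A_1|M_0]\le2\mathcal A_0$.

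Let $\Pi_0$ be the spectral projection of $M_0$ on $[-\ell\eta_0,\ell\eta_0]$, with $\ell=k^{1/24}$. Then

$$\Pi_1\le2\eta_1\mathcal A_1,\qquad\Pi_0\le2\ell^2\eta_0\mathcal A_0,\qquad(1-\Pi_0)\mathcal A_0\le\tfrac2\ell\,{\rm Im}(M_0-i\ell\eta_0)^{-1}.$$

Together with (A1), these give

$$\mathbb E\|\Pi_1f^\circ\Pi_0\|^2_{\rm HS}\prec\ell^2\eta_0\eta_1k^{-5/8},\quad\mathbb E\||f^\circ|^{1/2}(1-\Pi_0)\Pi_1\|^2_{\rm HS}\prec\frac{\eta_1}\ell,\quad\|\Pi_1|f^\circ|^{1/2}\|^2\prec\eta_1.$$

The left side of (C1) is thus $O_\prec(k^{1/50-1/24})$, as required.

### 2. Loop equations

Let $G=(M-\omega/Z)^{-1}$, with $\omega$ in a compact subset of $\mathbb C\setminus\mathbb R$. Equation (A1) holds at $\eta=k^\theta/N$ for every small $\theta$. Since $\eta\,{\rm Im}(M-i\eta)^{-1}$ increases with $\eta$, it follows that ${\rm Im}(M-i\eta)^{-1}_{xx}\prec1$ for $1/N\le\eta\le\eta_1$.

Take $\eta_2=k^{1/200}/N$. Then, entry by entry,

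$$G=m+R+O_\prec(k^{-1/400}),\qquad R=\Pi_1[G-(M-i\eta_2)^{-1}], \tag{C2}$$

because the spectrum outside $\Pi_1$ contributes $O_\prec(\eta_2/\eta_1)$ to the difference of resolvents. A dyadic decomposition gives $R_{xy}\prec1$, and each row of $R$ has squared norm $O_\prec(N)$.

Put $s(\omega)=Z^{-1}{\rm Tr}(G-{\rm Re}\,m)$, and let $G'$ be the resolvent at a second point. Equations (C1) and (C2) imply

$${\rm Tr}fG\approx(f,{\rm Re}\,m)+(f,\nu)s,\qquad(GfG')_{xx}\approx(f,\nu)Z^{-1}(GG')_{xx}, \tag{C3}$$

with root-mean-square errors $O(k^{-c})$. By Cauchy's formula, the same holds for derivatives in $\omega$.

Let $s_l=s(\omega_l)$, let $Q=\prod_ls_l$ be any finite product, and let $Q_l$ omit the factor $s_l$. Multiply $1=(b_x-\omega/Z)G_{xx}+(WG)_{xx}$ by $Q$ and integrate by parts in $W$. By (C3) with $f=K_x$,

$$\mathbb E\big[1-(b_x-s)G_{xx}+Z^{-1}(G^2)_{xx}\big]Q+2\sum_l\mathbb E\,Q_l\,\partial_{\omega_l}Z^{-1}(GG_l)_{xx}=O(k^{-c}).$$

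Sum over $x$, divide by $Z$, and apply (C3) to the weights $1/Z$ and $b/Z$. Since ${\rm Re}\,m=\nu b$ and $1-\nu b^2=\nu$,

$$\mathbb E(1+s^2+\partial_\omega s)Q+2\sum_l\mathbb E\,Q_l\,\partial_{\omega_l}\frac{s-s_l}{\omega-\omega_l}\to0. \tag{C4}$$

The bulk convergence theorem of Ref. [14] concerns random Herglotz functions that have all moments and whose spectral measures are sums of unit masses. It states that if (C4) holds for every $Q$, locally uniformly off the real axis, then the poles converge to ${\rm Sine}_1$ with density $1/\pi$. This applies to the eigenvalues $\lambda_n$ of $ZM$.

At $\omega=i\ell$, take $Q=1+\bar s^2$ in (C4), which is allowed by linearity. The two derivatives there are bounded by ${\rm Im}\,s/\ell$ and ${\rm Im}\,s/\ell^2$. Hence $\mathbb E|1+s^2|^2\le C\,\mathbb E(1+|s|^3)/\ell+o(1)$ for $\ell\ge1$. This first bounds $\mathbb E|s|^4$. Since $|s+i|\ge1$, it then gives

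$$\limsup_N\mathbb E|s(i\ell)-i|^2\le C/\ell. \tag{C5}$$

### 3. The self-energy

Given $M$, the mean of $w^TGw$ is ${\rm Tr}f^oG=s+o(1)$. Let $\zeta_n$ be $\sqrt Z$ times the overlap of $w$ with the $n$th eigenvector. By (C1), in any bounded window these Gaussians have covariance tending to the identity.

By (C1) and (C2), the part of $w^TGw$ coming from $|\lambda_n|>\ell^2$ has conditional variance at most $C\,{\rm Im}\,s(i\ell^2)/\ell^2+o(1)$, in probability. The same levels contribute at most $C\,{\rm Im}\,s(i\ell^2)/\ell$ to $s(\omega)-s(i\ell)$. With (C5), this yields

$$w^TGw=i+\sum_{|\lambda_n|\le\ell^2}\Big[\frac{\zeta_n^2}{\lambda_n-\omega}-\frac1{\lambda_n-i\ell}\Big]+\text{error}.$$

The error vanishes in probability as $N\to\infty$ and then $\ell\to\infty$. For ${\rm Sine}_1$, the subtracted sum tends to $i$. So $w^TGw$ converges to $F$ in finite-dimensional distributions, and hence locally uniformly, as these are Herglotz functions. For ERGs and RGGs this proves $\Sigma/\sigma_o\to F$.

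For BRGGs, write $\sigma^{-1}=\bar a+a^\circ$, with $\bar a$ constant and $(a^\circ,\nu)=0$. Then $Z\bar a\sim\pi/\Delta$ and $\|a^\circ\|\le C$. By (C1), $\|\Pi_1a^\circ\Pi_1\|\le k^{-c}$ with probability tending to one. Put $\omega=Z\bar az$, $B=zGa^\circ$, and $\chi=Gw$. Then

$$\Sigma(z)/\sigma_o-w^TGw=z\chi^Ta^\circ\chi+z\chi^Ta^\circ(1-B)^{-1}B\chi.$$

One has $|z|\le C/N$ and

$$\|zG\|\le C,\quad\|zG(1-\Pi_1)\|\le\frac C{N\eta_1},\quad\|\chi\|^2\prec N,\quad\|(1-\Pi_1)\chi\|^2\prec\frac1{\eta_1}.$$

Thus $\|B^2\|$, $N^{-1/2}\|B\chi\|$, and $z\chi^Ta^\circ\chi$ are $O(k^{-c})$ in probability. The difference therefore vanishes, and again $\Sigma/\sigma_o\to F$.

The potential $V_o$ is independent of $\Sigma$, so Eq. (2) gives the stated limits of $S$. Hurwitz's theorem gives the convergence of the resonances. Finally, $ZM$ has no eigenvalue in a small fixed interval around zero with probability close to one. On that event $\Sigma$ has no pole in a fixed neighborhood of $\omega=0$, because $\|\sigma^{-1}\|\le C\bar a$. Convergence of Herglotz functions extends, with derivatives, across an interval free of poles. This gives the phase and the delay time. ∎

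## Appendix D: Proof of Theorem 2

Measure energies in units of $\sigma=\sqrt{k/2}$, and put $z=\mu\omega/N$. Let $\omega$ lie in a compact subset of the upper half-plane, and write $u={\rm Im}\,\omega$. By Eq. (2), the scaled resonances are the conjugates of the zeros of

$$\Xi(\omega)=\sqrt k\,(w^TGw+z-i)-\sqrt2\,V_o,\qquad G=(M-z)^{-1}.$$

Their mean density is $(2\pi)^{-1}\nabla^2\mathbb E\ln|\Xi|$, a relation used for resonances in Refs. [8,20]. It therefore suffices to find $\mathbb E\ln|\Xi|$, locally uniformly and up to a constant.

Apply the Proposition with $\Psi=k^{-1/2}$, $b=0$, $e=V/\sigma-{\rm Re}\,z$, and $f=f^o$. The upper bound on $k$ ensures that $\sqrt k|z|\le N^{-c}$.

*Conditional mean.* Let $d_o$ be the degree of $o$, and put $\chi=(1+K)^{-1}(K\mathbf 1-\mathbf 1)$. The potentials are independent and centered, so $(f,TV)/\sigma\prec1/k$. Equation (A2) then gives, in $L^1$,

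$$\sqrt k\,({\rm Tr}fG+z-i)=i\,\frac{d_o-k}{\sqrt k}-i\sqrt k\,(f,\chi)+o(1). \tag{D1}$$

The vector $\chi$ does not depend on the position or the edges of $o$. Since $1+K\ge c$, one has $\mathbb E\|\chi\|^2\le CN/k$, up to negligible events.

For RGGs, average $(f,\chi)^2\le\|f\|_1\sum_xf_x\chi_x^2$ over the position of $o$. This shows that (D1) is bounded in $L^1$.

For ERGs, the conditional variance of $(f,\chi)$ is at most $C\|\chi\|^2/Nk$. Its conditional mean is the average of the entries of $\chi$. That average is $O_\prec(1/k)$, because $(1+K)^{-1}\mathbf 1=\frac12+O_\prec(k^{-1/2})$ and the total number of edges concentrates. Hence (D1) converges, with its first absolute moment, to $i$ times a standard normal.

*Conditional fluctuation.* Write $Y_1+iY_2=Y=\sqrt k\,f^{1/2}Gf^{1/2}$. The fluctuation is $\zeta^TY\zeta-{\rm Tr}\,Y$, with $\zeta$ a standard Gaussian vector. By (A1) and (A2), its real and imaginary parts have covariance

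$$\mathcal C={\rm diag}\big(k(f,\Theta f)+k(f,Tf),\ k(f,\Theta f)-k(f,Tf)\big), \tag{D2}$$

up to $O_\prec(k^{-1/4})$.

Gaussian interpolation [21] bounds the error of the normal approximation, for a smooth test function $U$, by

$$C\|U''\|_\infty\sum_{j,l}\mathbb E|2\zeta^TY_jY_l\zeta-\mathcal C_{jl}|.$$

These quadratic forms have standard deviations at most $C\|Y\|\|Y\|_{\rm HS}\prec k^{-1/4}$. After smoothing, the error for a Lipschitz test function is $O_\prec(k^{-1/8})$.

The function $U(\cdot)=\mathbb E_V\ln|\cdot-\sqrt2V|$ is Lipschitz on $\mathbb C$, since its gradient is the bounded Cauchy transform of a Gaussian density. In $\mathbb E\ln|\Xi|$, the fluctuation may therefore be replaced by a Gaussian with covariance (D2).

*The limit.* Suppose a centered complex Gaussian has independent real and imaginary parts with standard deviations $c_1$ and $c_2$. Integration in polar coordinates shows that its mean log-modulus is $\ln(c_1+c_2)$ plus a universal constant.

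For ERGs, (B1) gives $\mathcal C\to{\rm diag}(1/u,\,1/u+2)$. The potential $V_o$ adds $2$ to the real variance, and (D1) adds $1$ to the imaginary one. Thus

$$c_1^2=1/u+2,\qquad c_2^2=1/u+3.$$

For RGGs, both entries of $\mathcal C$ are $(1+o(1))(k/\mu)(1/u+1)$, and they diverge. The shifts (D1) and $\sqrt2V_o$ then change the mean log-modulus only by $O(\sqrt{\mu/k})$. After removing the constant $\frac12\ln(k/\mu)$,

$$c_1^2=c_2^2=1/u+1.$$

In both cases the mean density of zeros converges vaguely to $(2\pi)^{-1}\partial_u^2\ln(c_1+c_2)$. The energy window is $|{\rm Re}\,\omega|\le\pi/2$, so the mean count tends to $\mathcal F(u_1)-\mathcal F(u_2)$, with

$$\mathcal F(u)=-\tfrac12\,\partial_u\ln(c_1+c_2)=\frac1{4u^2c_1c_2}.$$

This is Eq. (11). ∎
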